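\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}

\def\Hor{{\cal H}}
\def\d{\partial}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Thm}[2]{\medskip\noindent{\bf Theorem #1.} {\sl #2}\medskip}

\title{\bf Rotating black holes in matter:\\ curly hair and normal hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neutral matter in equilibrium with a static horizon of order $n$ is known to
have the pressure to density ratio $w=-n/(n+2k)$, where $k$ is the order to
which the density vanishes. We determine what becomes of this rule under
rotation. For a simple horizon it holds in any dimension, with no symmetry
except the one generating the horizon and with no assumption on the motion of
matter. For multiple horizons it holds on the average, provided that the
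density is replaced by the Killing energy density. Normal matter is then
separated from the horizon by a finite gap if a certain frame dragging speed
is below the speed of light. Above this threshold the restriction on $w$ can
disappear. For every $w\ne 0,-1$ we construct an analytic self-gravitating
perfect fluid that reaches an equatorial band of the extremal Kerr horizon.
We also obtain exact, smooth, asymptotically flat five-dimensional black
holes whose whole horizon is covered with neutral dust.
\end{abstract}

\section{Introduction}

A regular horizon strongly restricts the matter that can stay next to it
without falling in. For static, spherically symmetric space-times, the
restriction was found by Bronnikov and Zaslavskii \cite{hair} and is
formulated as Theorems 1 and 2 by Bronnikov, Elizalde and Zaslavskii
\cite{BEZ}. If $u=0$ is a horizon of order $n$ and the density behaves as
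$\rho\sim u^k$, then the ratio of radial pressure to density tends to
\begin{equation}
   w=-\frac{n}{n+2k}.                                        \label{rule}
\end{equation}
The generic non-vacuum value is $-1/3$, that of a string gas, which explains
the name ``curly hair''. Normal matter, with nonnegative pressure, is
forbidden. The extension to nonspherical and rotating configurations was posed
as a problem in \cite{BEZ}.

The static part of this problem has since been studied in detail. The rule
(\ref{rule}) was extended to distorted static horizons \cite{BZ09}, and
nonlinear equations of state were treated in \cite{Z10}. It was shown in
\cite{BZ11} that suitably charged normal matter can surround an extremal
charged black hole, as in the Majumdar--Papapetrou solutions. Maeda and
Mart\'{\i}nez \cite{MM} considered static metrics with an Einstein base
manifold in any dimension and found that $C^{1,1}$ regularity admits the whole
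range $-1/3\le w<0$, that is, non-integer $k$. A recent no-go result for
static spherical perfect fluids is given in \cite{Fon}. For rotating horizons,
one knows the form of the stress-energy tensor (SET) on the horizon itself
\cite{MMV} and the regularity conditions for the metric \cite{TZ,OZ}. To our
knowledge, no counterpart of (\ref{rule}) has been obtained for them.

In this paper we treat the rotating case. Sections 3 and 4 extend (\ref{rule})
to stationary horizons, using the conservation law alone. Sections 5 and 6
show, by solving the full Einstein equations, that the prohibition of normal
hair fails for rotating extremal horizons, even without any charge. We use
the signature $(-+\dots+)$ and write the Einstein equations as
$G_{\mu\nu}=8\pi T_{\mu\nu}$. ``Smooth'' means $C^\infty$.

\section{Stationary horizons and the conservation law}

Let $\Hor={\mathbb R}\times S$ be a Killing horizon generated by $\xi=\d_t$ in
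a space-time of dimension $D\ge4$. We place it at $u=0$ and write the metric
at $u>0$ as
\begin{equation}
  ds^2=-N^2dt^2+\frac{du^2}{A}
       +\gamma_{ab}(dy^a-\omega^a dt)(dy^b-\omega^b dt),     \label{ds}
\end{equation}
where all functions depend on $u$ and on the coordinates $y^a$ of $S$. We say
that $\Hor$ has order $n\in{\mathbb N}$ if
\begin{equation}
  N^2=u^n\hat N^2,\qquad A=u^n\hat A,\qquad \omega^a=O(u^{n/2}), \label{ord}
\end{equation}
where $\hat N,\hat A,\gamma_{ab},\omega^a$ are smooth up to $u=0$, and
$\hat N,\hat A,\gamma_{ab}$ are positive there. For $n=1,2$ the condition on
$\omega^a$ only says that the coordinates corotate with the horizon. For
$n\ge3$ it is an additional assumption.

Every horizon of a smooth metric with constant surface gravity $\kappa>0$ (a
simple horizon) has this form with $n=1$. Indeed, in Gaussian null coordinates
\cite{MI},
\[
  ds^2=-A\,dt_+^2+2\,dt_+du
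   +\tilde\gamma_{ab}(dz^a+\beta^adt_+)(dz^b+\beta^bdt_+),
\]
with $A=2\kappa u+O(u^2)$ and $\beta^a=O(u)$. Along the integral curves of
$\nabla u$ we have $dz^a/du=-\beta^a/A$, which is smooth, and $dt_+/du=1/A$.
Label each curve by its initial point $y^a=z^a|_{u=0}$ and by the constant
$t$ in $t_+=t+(2\kappa)^{-1}\ln u+\chi(u,y)$, where $\chi$ is smooth and
$\chi(0,y)=0$. Then $g_{ut}=g_{ua}=0$, while $g_{tt}=-2\kappa u+O(u^2)$,
$g_{ta}=O(u)$ and $g_{ab}$ are smooth. This gives (\ref{ds}) and (\ref{ord})
with $\hat N^2=\hat A=2\kappa$ on $\Hor$. It also shows that
\begin{equation}
   \bar t=t+(2\kappa)^{-1}\ln u,\quad u,\quad y^a             \label{reg}
\end{equation}
are smooth coordinates across $\Hor$.

For any $n$, we describe matter in the frame of zero angular momentum
observers (ZAMOs), $e_0=(\d_t+\omega^a\d_a)/N$, $e_1=\sqrt A\,\d_u$, and keep
all components of the SET:
\begin{gather*}
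  \rho=T(e_0,e_0),\qquad p=T(e_1,e_1),\qquad f=-T(e_0,e_1),\\
  j_a=-T(e_0,\d_a),\qquad s_a=T(e_1,\d_a),\qquad P_{ab}=T(\d_a,\d_b).
\end{gather*}
Indices $a,b$ are raised with $\gamma^{ab}$, and $|T|$ denotes the Euclidean
norm of the components in an orthonormal frame containing $e_0$ and $e_1$.
We will also need
\begin{equation}
  V=\frac{\sqrt{\omega^a\omega_a}}{N},\qquad
  \eps=-T^t{}_t=\rho+\frac{\omega^aj_a}{N}.                  \label{Veps}
\end{equation}
Here $\eps$ is the density of the Killing energy associated with $\xi$, and
$V$ is the speed of the orbits of $\xi$ relative to the ZAMOs, so that
$\xi^\mu\xi_\mu=-N^2(1-V^2)$. We call the limit $V_h(y)$ of $V$ as $u\to0$ the
{\it dragging speed}. It is zero for odd $n$ and whenever $\omega^a\equiv0$.

The SET is assumed to be conserved and invariant under $\xi$, as it is for any
stationary, axially symmetric distribution around a rotating black hole. It
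may describe just one component of a non-interacting mixture, so that a
``vacuum'' admixture of the kind considered in \cite{BEZ} is allowed. Let
$\Gamma=\sqrt{-g}=\hat N(\det\gamma/\hat A)^{1/2}$, which is smooth and
positive up to $u=0$. The conservation law
$\d_\mu(\Gamma T^\mu{}_\nu)=\frac12\Gamma T^{\alpha\beta}\d_\nu g_{\alpha\beta}$
reads, for $\nu=t,a,u$,
\begin{align}
 &\d_u\big[\Gamma\sqrt A\,(Nf+\omega^as_a)\big]
   +\d_a\big[\Gamma(Nj^a+P^a{}_b\,\omega^b+\eps\omega^a)\big]=0, \label{ct}\\
 &\d_u\big[\Gamma\sqrt A\,s_a\big]
   +\d_b\big[\Gamma(P^b{}_a+\omega^bj_a/N)\big]=\Gamma Q_a,      \label{ca}\\
 &\d_u\big[\Gamma p\big]
   +\d_a\big[\Gamma(s^a+\omega^af/N)/\sqrt A\,\big]=\Gamma Q_u,  \label{cu}
\end{align}
where
\begin{equation}
  Q_\nu=-\rho\,\frac{\d_\nu N}{N}-p\,\frac{\d_\nu A}{2A}
   -\frac{j_b\,\d_\nu\omega^b}{N}+\frac12P^{bc}\d_\nu\gamma_{bc}. \label{Q}
\end{equation}

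\section{A simple horizon surrounded by matter}

Let $n=1$. We say that matter is {\it in equilibrium\/} with $\Hor$ if its SET
is smooth up to $\Hor$ in the coordinates (\ref{reg}) and carries no energy or
tangential momentum through it:
\begin{equation}
   T(\xi,\xi)=T(\xi,\d_a)=0\quad\text{on }\Hor.              \label{noflux}
\end{equation}
For the total SET in general relativity, (\ref{noflux}) follows from the
Raychaudhuri equation and the constancy of $\kappa$ \cite{BCH}.

In the coordinates (\ref{reg}), the fields
$\sqrt u\,e_0=(\xi+\omega^a\d_a)/\hat N$ and
$\sqrt u\,e_1=\hat A^{1/2}(u\d_u+\xi/2\kappa)$ are smooth, and on $\Hor$ both
are proportional to $\xi$. Together with (\ref{noflux}), this implies that
\begin{equation}
  \rho,\ \ p,\ \ f,\ \ P_{ab},\ \ j_a/\sqrt u,\ \ s_a/\sqrt u
  \quad\text{are smooth in }(u,y).                           \label{par}
\end{equation}

Take any patch of $S$ on which the SET does not vanish everywhere to infinite
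order. By (\ref{par}), its frame components there have the form
\begin{equation}
   T=u^k\big[T_0(y)+O(\sqrt u)\big],\qquad T_0\not\equiv0,    \label{lead}
\end{equation}
where $2k$ is a nonnegative integer. The estimate of the remainder is preserved
by $\d_a$ and $u\d_u$. We mark the components of $T_0$ by the subscript 0.
The terms of order $u^k$ in (\ref{ct}), of order $u^{k-1/2}$ in (\ref{ca}) and
of order $u^{k-1}$ in (\ref{cu}) give, respectively,
\begin{equation}
  (k+1)f_0=0,\qquad (k+\tfrac12)s_{0a}=0,\qquad
  kp_0=-\tfrac12(\rho_0+p_0).                                \label{ind}
\end{equation}
In each equation, all terms with $\omega^a$ or with tangential derivatives are
smaller than these by at least a factor $\sqrt u$.

It remains to show that $\rho_0\ne0$ wherever $T_0\ne0$. We do it under either
of two assumptions.

(a) $|T|\le{\rm const}\cdot|\rho|$. This follows from the dominant energy
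condition (DEC) and corresponds to the requirement $|p_\bot|/\rho<\infty$ of
\cite{BEZ}. The claim is then immediate.

(b) Matter is a perfect fluid,
$T_{\mu\nu}=(\rho_*+p_*)U_\mu U_\nu+p_*g_{\mu\nu}$, with any equation of state
and any timelike velocity $U$. Since $p_*$ is an eigenvalue of $T$, the
quantity $u^{-k}p_*$ is bounded. Fix $y$ and take a sequence $u\to0$ along
which it tends to some $\lambda$. In the limit, $T_0=\lambda g\pm Y\otimes Y$
in the orthonormal frame, with $Y$ causal or zero. The equality $f_0=0$ means
$Y^0Y^1=0$, and so $Y^1=0$ because $|Y^1|\le|Y^0|$. Hence $\lambda=p_0$ for any
such sequence, and $\pm(Y^0)^2=\rho_0+p_0$. If $\rho_0=0$, then $p_0=0$ by
(\ref{ind}), so that $Y=0$ and $T_0=0$, as claimed.

Since $\rho_0\not\equiv0$, it now follows from (\ref{par}) that $k$ is an
integer, and then that $j_{0a}=0$. In case (b) with $k\ge1$ we have
$\rho_0+p_0\ne0$ wherever $T_0\neq 0$. Thus $Y^0\ne0$, and $j_{0a}=0$ forces
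$Y$ to be parallel to $e_0$. The patch can be chosen arbitrarily small, and we
have proved the following.

\Thm{1}{Let matter satisfying (a) or (b) be in equilibrium with a simple
Killing horizon, and consider the set of horizon points at which the SET does
not vanish to infinite order. Near each point of an open dense subset of this
set there is an integer $k\ge0$ such that
\[
  \rho\sim u^k,\qquad \frac p\rho\to-\frac1{1+2k},\qquad
  \frac f\rho,\ \frac{j_a}\rho,\ \frac{s_a}\rho\to0 .
\]
For a perfect fluid with $k\ge1$, moreover, the velocity relative to the ZAMOs
tends to zero, and $p_*/\rho_*\to-1/(1+2k)$.}

Thus neither rotation nor distortion changes the list of admissible values of
$w$. The existence of the limit of $p/\rho$ and the state of rest of matter
are assumptions in \cite{BEZ,BZ09}, whereas here both are derived at the
horizon. Every $k\ge1$ is realized on every simple horizon by the test fluid
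with $U\parallel\xi$, $\rho_*=(-\xi^\mu\xi_\mu)^k$ and $p_*=-\rho_*/(1+2k)$.

There is also a cosmological consequence. If the SET is smooth across $\Hor$,
then so are $T^u{}_u$ and $T^t{}_t$, and their ratio tends to $1/(1+2k)$ from
both sides. At $u<0$ the coordinate $u$ is a time, and the ratio of
longitudinal pressure to density tends to $-(1+2k)$. Hence the bound $w\le-3$
for non-vacuum matter at a Null Big Bang \cite{BEZ} holds in this setting
without the Kantowski--Sachs symmetry.

\section{Horizons of any order and the vacuum gap}

Now let $n$ be arbitrary, and let $S$ be compact and without boundary. We no
longer require smoothness of the SET: it is enough that it is $C^1$ at $u>0$
and that $|T|$ is bounded. Put $\av{X}=\int_S X\,\Gamma\,d^{D-2}y$.

Integration of (\ref{cu}) over $S$ removes the divergence and leaves
$d\av p/du=\av{Q_u}$. By (\ref{ord}), both $u\d_uN/N$ and $u\d_uA/(2A)$ are
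equal to $n/2+O(u)$. The Taylor expansion of $\omega^a$ gives
$u\d_u\omega^a=\frac n2\omega^a+O(u^{(n+1)/2})$ for both even and odd $n$.
Therefore (\ref{Q}) and (\ref{Veps}) yield
\[
   uQ_u=-\frac n2\,\big[\,p+\eps+O(\sqrt u)\,|T|\,\big],
\]
where the constant in $O(\sqrt u)$ depends only on the metric. We multiply
by $u^{n/2-1}$ and integrate from the horizon. The boundary term vanishes
since $p$ is bounded, and so
\begin{equation}
  u^{n/2}\av p=-\frac n2\int_0^u \tilde u^{\,n/2-1}
   \big\langle\eps+O(\sqrt{\tilde u})\,|T|\big\rangle\,d\tilde u. \label{int}
\end{equation}

This identity has two consequences. First, if $T=u^k[T_0+o(1)]$, we can compare
the coefficients of $u^{k+n/2}$ on its two sides. Second, the DEC implies
$|j|\le\rho$ and $|T|\le{\rm const}\cdot\rho$, so that $\eps\ge(1-V)\rho$.
If $V_h<1$ on $S$, there are thus $u_0>0$ and $\delta>0$, determined by the
metric, such that the average in the integrand is at least $\delta\av\rho$ for
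$\tilde u<u_0$. If $p\ge0$, the left-hand side of (\ref{int}) is nonnegative,
which is only possible with $\rho=0$. We arrive at the following theorem.

\Thm{2}{Let $\Hor$ be a horizon of order $n$ with a closed section $S$, and
let the SET be conserved, invariant under $\xi$ and bounded.

(i) If $T=u^k[T_0+o(1)]$ uniformly on $S$ for some real $k\ge0$, then
\begin{equation}
   \av{p_0}=-\frac{n}{n+2k}\,\av{\eps_0},\qquad
   \eps_0=\lim_{u\to0}u^{-k}\eps.                            \label{sum}
\end{equation}

(ii) If $V_h<1$ everywhere on $S$, in particular if $\Hor$ is simple, there is
$u_0>0$, depending only on the metric, such that any such SET obeying the DEC
and $p\ge0$ vanishes identically at $0<u<u_0$.}

In spherical symmetry $\eps=\rho$, and (\ref{sum}) reduces to (\ref{rule}).
Part (ii) involves neither an equation of state nor a power law. It covers
anisotropic, viscous and collisionless matter, including densities that
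decrease faster than any power of $u$.

According to (\ref{sum}), positive pressure requires negative Killing energy.
For matter obeying the DEC this is possible only where $\xi$ is spacelike.
This does happen arbitrarily close to the extremal Kerr horizon, in a belt
around the equator \cite{BH}. It is also known that circular orbits of test
particles approach this horizon \cite{BPT,Z15}, and test fluids have been
studied in its near-horizon geometry \cite{GP}. We will now show that matter
can use this possibility with its own gravity included and with the horizon
remaining analytic.

\section{Normal hair on the extremal Kerr horizon}

Consider, for $D=4$, the metrics
\begin{equation}
  ds^2=-N^2dt^2+B^2(d\phi-\omega\,dt)^2
      +e^{2\mu}\Big(\frac{du^2}{u^2}+d\theta^2\Big),\qquad
  N=u\hat N,\quad\omega=u\hat\omega.                          \label{ds4}
\end{equation}
We collect the unknowns into $\Phi(u,\theta)=(\ln\hat N,\ln B,\hat\omega,\mu)$
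and denote by $e_2$, $e_3$ the unit vectors along $\d_\theta$, $\d_\phi$. The
extremal Kerr solution $\Phi_K$ of unit mass, in corotating coordinates, is
\begin{equation}
  \hat N^2=\frac{\Sigma}{\cal A},\qquad
  B^2=\frac{{\cal A}\sin^2\theta}{\Sigma},\qquad
  \omega=\frac{2r}{\cal A}-\frac12,\qquad e^{2\mu}=\Sigma,     \label{Kerr}
\end{equation}
where $r=1+u$, $\Sigma=r^2+\cos^2\theta$ and
${\cal A}=(r^2+1)^2-u^2\sin^2\theta$. It satisfies
\begin{equation}
   e^\mu/\hat N=2+2u+O(u^2),\qquad \hat\omega=-\tfrac12+O(u), \label{jet}
\end{equation}
and its dragging speed $V_h=2\sin\theta/(1+\cos^2\theta)$ equals 2 on the
equator. Fix $w\ne0,-1$ and an integer $k\ge2$, and put $\alpha=kw/(1+w)$.

\medskip\noindent{\bf The fluid.}
In any metric (\ref{ds4}) with $V=-\omega B/N>1$, define $v\in(-1,1)$ by
\begin{equation}
   \frac{Vv-1}{1-v^2}=\alpha.                                 \label{v}
\end{equation}
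The left-hand side runs from $-\infty$ to $+\infty$ and has the positive
derivative $(Vv^2-2v+V)/(1-v^2)^2$. Hence $v$ is unique and analytic in $V$.
Let the fluid velocity be $U=(e_0+ve_3)/\sqrt{1-v^2}$. Its angular velocity is
$\Omega=\omega+vN/B=-(V-v)N/B<0$, and by (\ref{v})
\[
  U^t=\frac1{N\sqrt{1-v^2}},\qquad
  U^tU_\phi=\frac{v(V-v)}{(1-v^2)|\Omega|}=\frac{1+\alpha}{|\Omega|}.
\]
For a circular flow the conservation law reduces to
$dp_*/(\rho_*+p_*)=d\ln U^t-U^tU_\phi\,d\Omega$. As in the theory of rotating
stars \cite{Bar,BGSM}, it is integrable because $U^tU_\phi$ depends only on
$\Omega$. With $p_*=w\rho_*$, its solution is
\begin{equation}
  \rho_*=C\big(U^t|\Omega|^{1+\alpha}\big)^{(1+w)/w},
  \qquad C={\rm const}>0.                                     \label{rho4}
\end{equation}
Since $U^t\propto u^{-1}$ and $\Omega\propto u$, this is $u^k$ times a positive
analytic function of $\Phi$. We have thus assigned to each metric a conserved
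SET whose frame components are $u^k$ times analytic functions of $\Phi$.

\medskip\noindent{\bf The evolution equations.}
Let $\nabla=(u\d_u,\d_\theta)$ be the flat gradient in the plane
$(\ln u,\theta)$, and put $W=NB$, $Z=B^2|\nabla\omega|^2/(2N^2)$. The standard
expressions for the frame components of the Ricci and Einstein tensors
(see, e.g., \cite{BGSM}) are
\begin{equation}
\begin{aligned}
 e^{2\mu}R_{00}&=W^{-1}\nabla\!\cdot(W\nabla\ln N)-Z, &\quad
 e^{2\mu}R_{03}&=\tfrac12B^{-2}\,\nabla\!\cdot(B^3N^{-1}\nabla\omega),\\
 e^{2\mu}R_{33}&=-W^{-1}\nabla\!\cdot(W\nabla\ln B)-Z, &
 e^{2\mu}G_{33}&=\nabla^2\mu+N^{-1}\nabla^2N-\tfrac32Z .
\end{aligned}                                                 \label{E4}
\end{equation}
When they are written in terms of $\Phi$, all explicit powers of $u$ cancel.
The corresponding four Einstein equations can be solved for the second
derivatives in $\theta$:
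\begin{equation}
  \d_\theta^2\Phi={\cal F}\big(\Phi,\d_\theta\Phi,u\d_u\Phi,(u\d_u)^2\Phi\big)
                  +u^k{\cal S}(\Phi).                         \label{CK}
\end{equation}
Here ${\cal F}$ is the vacuum part, and both ${\cal F}$ and ${\cal S}$ are
analytic near the Kerr values at $(u,\theta)=(0,\pi/2)$. As a system for
evolution in latitude, (\ref{CK}) is therefore regular at the horizon.

\medskip\noindent{\bf The data.}
On the surface $\theta=\pi/2$ we put $\d_\theta\Phi=0$, take $\hat N$, $B$,
$\mu$ from (\ref{Kerr}), and set $\hat\omega=\hat\omega_K+\zeta(u)$. The
extrinsic curvature of this surface vanishes. By the Codazzi and Gauss
equations, we have on it $G_{12}=0=T_{12}$ and
\[
  G_{22}=\frac{N_{ll}}N+\frac{B_{ll}}B+\frac{N_lB_l}{NB}
         -\frac{B^2\omega_l^2}{4N^2},
\]
where the subscript $l$ denotes $e^{-\mu}u\d_u$. This expression is zero for
the Kerr metric, so the constraint $G_{22}=8\pi p_*$ becomes
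\[
  (\d_u\omega)^2=(\d_u\omega_K)^2-32\pi p_*e^{2\mu}\hat N^2/B^2 .
\]
Since $\d_u\omega_K=-1/2$ at $u=0$, taking the negative square root gives
$\d_u(u\zeta)=u^k\Psi(u,\zeta)$ with $\Psi$ analytic near $(0,0)$. This
equation is solved by a fixed point of the map
\[
   \zeta(u)\mapsto u^k\int_0^1 s^k\,\Psi\big(su,\zeta(su)\big)\,ds .
\]
On a sufficiently small complex disc, the map is a contraction of a small ball
in the space of bounded holomorphic functions. We obtain an analytic solution
$\zeta=O(u^k)$. The Cauchy--Kovalevskaya theorem now gives an analytic solution
of (\ref{CK}) with these data in a rectangle $|u|<u_1$,
$|\theta-\pi/2|<\theta_1$.

\medskip\noindent{\bf The remaining equations.}
Let $E=G-8\pi T$. The components of $E$ mixing the directions $0,3$ with $1,2$
vanish by the symmetry $(t,\phi)\to(-t,-\phi)$. The three Ricci equations say
that $E_{IJ}=\frac12g_{IJ}\,{\rm tr}E$ for $I,J\in\{0,3\}$, and the fourth
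equation is $E_{33}=0$. Hence ${\rm tr}E=0$, $E_{IJ}=0$ and $E_{11}=-E_{22}$.
Since $T$ is conserved, so is $E$. For $X=We^{2\mu}(E_{22}+iE_{12})$ this
means
\[
   (u\d_u+i\d_\theta)X=0 .
\]
Thus $X$ is holomorphic in $\ln u+i\theta$. It vanishes on the line
$\theta=\pi/2$, hence identically, and all the Einstein equations hold at
$u>0$.

\medskip\noindent{\bf Regularity of the horizon.}
Expand $\Phi=\sum_i\Phi_i(\theta)u^i$. The operator $u\d_u$ preserves powers of
$u$, and the source in (\ref{CK}) begins with $u^k$. Therefore
$\Phi_0,\dots,\Phi_{k-1}$ obey the same closed system of ordinary differential
equations as in vacuum, with the same initial values as for the Kerr metric.
It follows that $\Phi=\Phi_K+O(u^k)$, and (\ref{jet}) remains valid because
$k\ge2$. After the substitution $dt=d\bar t-(2+2u)\,du/u^2$,
$d\phi=d\bar\phi+du/u$, the metric is
\begin{align*}
  ds^2={}&-N^2d\bar t^{\,2}+4(1+u)\hat N^2d\bar t\,du
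     +\frac{e^{2\mu}-4(1+u)^2\hat N^2}{u^2}\,du^2+e^{2\mu}d\theta^2\\
   &+B^2\Big(d\bar\phi-\omega\,d\bar t
     +\frac{1+2(1+u)\hat\omega}{u}\,du\Big)^2 .
\end{align*}
By (\ref{jet}), it is analytic and nondegenerate at $u=0$, and this surface
is a Killing horizon of $\d_{\bar t}$. This completes the proof of the
following result.

\Thm{3}{For every real $w\ne0,-1$ and every integer $k\ge2$ there is a
stationary, axially symmetric four-dimensional metric, analytic in a
neighborhood of an equatorial band of an extremal Killing horizon, that solves
the Einstein equations outside the horizon with a neutral perfect fluid as the
only source, where
\[
   p_*=w\rho_*,\qquad \rho_*>0,\qquad \rho_*\sim u^k .
\]
Its metric functions $\Phi$ differ from those of the extremal Kerr solution
by $O(u^k)$.}

Thus radiation, stiff matter and phantom matter can all be in equilibrium with
a regular horizon. For instance, radiation with $k=2$ approaches the equator
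with the speed $v=\sqrt7-2$. The static value $w=-1/(1+k)$ corresponds to the
single choice $v=0$ in (\ref{v}). The relation (\ref{v}) is a rotational
analogue of that found in \cite{BZ11} for charged matter, with frame dragging
in place of electric repulsion.

The number 1 in Theorem 2(ii) cannot be increased. Indeed, take any metric
(\ref{ds4}) with $V_h>1$ somewhere, and let $0<w\le1$, so that $\alpha>0$.
Eqs.\,(\ref{v}) and (\ref{rho4}) define a test fluid in the region $V>1$
(after $\phi\to-\phi$ if necessary). At the edge of this region, both $1-v$ and
$V-v$ are of the order $V-1$, and the SET vanishes as
$(V-1)^{k-1+(1+w)/2w}$. Continued by zero, it is a conserved $C^1$ tensor that
obeys the DEC, has $p\ge0$ and leaves no gap.

\section{An asymptotically flat black hole covered with dust}

The solutions of Theorem 3 are local. One may ask whether normal hair is also
compatible with a complete horizon and a flat infinity. For $D=5$ this can be
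answered by an exact solution. Consider
\begin{equation}
  ds^2=-N^2dt^2+B^2(\sigma-\varpi\,dt)^2
   +c^2\Big(\frac{du^2}{u^2}+d\theta^2+\sin^2\theta\,d\phi^2\Big), \label{ds5}
\end{equation}
where $\sigma=d\psi+\cos\theta\,d\phi$, and $\theta,\phi,\psi$ are Euler angles
on $S^3$. In this section the coordinates are nonrotating at infinity. The
symmetry is that of the Myers--Perry black hole with equal angular momenta
\cite{MP}, which has also been used to construct rotating thin shells
\cite{DRS}. As in the extremal vacuum solutions (see, e.g., \cite{TSS}), we
choose the Kaluza--Klein base space to be flat, which here means $NBc=u$.

Put $x=1/u$ and $F=x^2c^2$. Let a prime denote $d/dx$, and let
$Z=B^2\varpi'^2/(2N^2)$. The ZAMO frame components of the Ricci and Einstein
tensors, multiplied by $g_{xx}=F/x^4$, are
\begin{equation}
\begin{gathered}
 {\cal R}_{00}=(\ln N)''-Z,\qquad
 {\cal R}_{\psi\psi}=-(\ln B)''-Z+\frac{B^2}{2F},\qquad
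 {\cal R}_{0\psi}=\frac N{2B}\Big(\frac{B^2\varpi'}{N^2}\Big)',\\
 {\cal R}_{\theta\theta}={\cal R}_{\phi\phi}
     =-\frac{(\ln F)''}2-\frac{B^2}{2F},\qquad
 {\cal G}_{11}=\frac{N'B'}{NB}-\frac{F'^2}{4F^2}+\frac Z2+\frac{B^2}{4F}.
\end{gathered}                                                \label{E5}
\end{equation}
The other off-diagonal components vanish by symmetry.

Let $F(x)$ be any smooth function on $[0,\infty)$ with $F(0)=0$, $F'(0)=1$ and
$F''>0$. Define $I$ and $\ell>0$ by
\begin{equation}
  I=\int_0^xF'^3dx,\qquad
  \ell^2=\frac{FF'^2-I}{F^2}=\frac1{F^2}\int_0^xF''(F^2)'\,dx .  \label{Il}
\end{equation}
We claim that
\begin{equation}
  N^2=\frac FI,\quad B^2=\frac I{F^2},\quad
  \varpi=\int_0^x\frac{\ell^3N^2}{B^2}\,dx,\quad
  v=\frac{\ell\sqrt F}{F'},\quad
  8\pi\rho_*=\frac{3(\ell^2-F'')}{2c^4}                       \label{sol}
\end{equation}
is a solution with dust of density $\rho_*$ and velocity
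$U=(e_0+ve_\psi)/\sqrt{1-v^2}$.

To verify this, denote $h=F'/F$, $m=(\ell^2-F'')/F$ and
$\eta=1-v^2=I/(FF'^2)$. Note that $\eta>0$, so $U$ is timelike. The definitions
give
\[
  \frac{I'}I=\frac h\eta,\quad \frac{B^2}F=\eta h^2,\quad
  Z=\frac{h^2v^6}{2\eta^2},\quad \frac{F''}F=h^2v^2-m,\quad
  (\ell^2)'=-2F'm .
\]
With the identity $\eta^3+v^6+3\eta v^2=1$, they lead to
\[
  (\ln F)''=-\eta h^2-m,\qquad
  (\ln I)''=\frac h\eta\Big(\frac{3F''}{F'}-\frac h\eta\Big)
           =-\eta h^2-2Z-\frac{3m}\eta .
\]
Substituting into (\ref{E5}), we find
\begin{gather*}
 {\cal R}_{00}=\frac{3m}2\Big(\frac1\eta-\frac13\Big),\qquad
 {\cal R}_{\psi\psi}=\frac{3m}2\Big(\frac{v^2}\eta+\frac13\Big),\qquad
 {\cal R}_{0\psi}=-\frac{3m}2\,\frac v\eta,\\
 {\cal R}_{\theta\theta}=\frac m2,\qquad
 {\cal G}_{11}=\frac{h^2v^2}{4\eta^2}\,(\eta-\eta^2-v^2+v^4)=0 .
\end{gather*}
The last equality implies
${\cal R}_{11}={\cal R}_{\psi\psi}+2{\cal R}_{\theta\theta}-{\cal R}_{00}=m/2$.
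Since $3m/2=8\pi\rho_*g_{xx}$, these are exactly the five-dimensional dust
equations $R_{\mu\nu}=8\pi\rho_*(U_\mu U_\nu+\frac13g_{\mu\nu})$.

Now choose $F''$ to be non-increasing, equal to a constant $\ell_1^2$ for
$x\le x_1$ and to a smaller positive constant $\ell_0^2$ for $x\ge x_2$, where
$0<x_1<x_2$. Integration by parts in (\ref{Il}) gives
\begin{equation}
   \ell^2-F''=\frac1{F^2}\int_0^xF^2\,|F'''|\,dx\ \ge\ 0,      \label{pos}
\end{equation}
so that $\rho_*\ge0$ everywhere.

For $x\le x_1$ there is no matter, $F=x+\ell_1^2x^2/2$, and
\[
  c^2=u+\frac{\ell_1^2}2,\qquad B^2=c^2+\frac{\ell_1^4}{4c^2},\qquad
  N=\frac u{cB},\qquad \varpi=\frac{\ell_1^3}{2c^2B^2}.
\]
This is the asymptotically flat extremal Myers--Perry metric with equal angular
momenta, the usual radial coordinate being $2c$.

For $x\ge x_2$, the functions $F$ and $I$ are polynomials with the leading
terms $\ell_0^2x^2/2$ and $\ell_0^6x^4/4$. Hence $c$, $B$, $\ell$,
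$N/u=1/(cB)$ and $d\varpi/du=-\ell^3/(c^2B^4)$ are analytic in $u$ and nonzero
at $u=0$, where $B^2=\ell^2=2c^2=\ell_0^2$. The substitution
$dt=d\bar t-c\,du/(uN)$, $d\psi=d\bar\psi-\varpi c\,du/(uN)$ brings the metric
to the form
\[
  ds^2=-N^2d\bar t^{\,2}+\frac2B\,d\bar t\,du
   +B^2(\bar\sigma-\varpi\,d\bar t)^2+c^2(d\theta^2+\sin^2\theta\,d\phi^2),
\]
which is analytic across the extremal horizon $u=0$. By (\ref{sol}) and
(\ref{pos}), the density near it is
\begin{equation}
   8\pi\rho_*=\frac{3Ku^4}{2c^8},\qquad
   K=\int_{x_1}^{x_2}F^2|F'''|\,dx>0 .                         \label{rho5}
\end{equation}
Lastly, $N$, $B$ and $c$ are smooth and positive at all $u>0$, so there are no
other horizons, singularities or closed causal curves in the exterior region.
We have obtained the following.

\Thm{4}{The five-dimensional Einstein equations with neutral dust have a family
of smooth, stationary, asymptotically flat black hole solutions
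(\ref{ds5}), (\ref{sol}), depending on a free function. The horizon is
extremal, has sections $S^3$, and the metric is analytic across it. The density
is nonnegative, vanishes beyond a finite radius and is strictly positive in a
whole layer $0<u\le1/x_2$ adjoining the horizon.}

These solutions provide an independent check of Theorem 2. On the horizon,
$V_h=\ell^3/(cB^2)=\sqrt2$ and $v=1/\sqrt2$. Hence $\eps/\rho=1-Vv\to0$, which
is just what (\ref{sum}) requires for $p=0$.

\section{Conclusion}

We have found how rotation affects the equilibrium between a horizon and
neutral matter; the results are collected in Table 1. The general form of the
rule (\ref{rule}) relates the pressure to the Killing energy. At a simple
horizon this energy is asymptotically equal to the density, and the static
conclusions remain valid. At a rotating extremal horizon the two can differ
even in sign, and a black hole can then carry hair made of ordinary matter.

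\begin{table}[h]
\centering
\caption{Matter near stationary horizons, under the assumptions of Theorems
1--4. ``Normal'' means that the DEC holds and $p\ge0$.}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
horizon & equilibrium condition & normal hair\\
\hline\hline
$n=1$ & $w=-1/(1+2k)$ locally & excluded\\
\hline
$n\ge2$, $V_h\equiv0$ & $w=-n/(n+2k)$ on the average & excluded\\
\hline
$n\ge2$, $\max V_h<1$ & Eq.\,(\ref{sum}) & excluded\\
\hline
$n=2$, $\max V_h>1$ & Eq.\,(\ref{sum}) & occurs (Theorems 3, 4)\\
\hline
\end{tabular}
\end{table}

Several questions are not settled here. We have not treated the borderline case
$\max V_h=1$ for normal hair, nor horizons with $n\ge3$ at which $\omega^a$
decreases more slowly than $N$. The four-dimensional solutions have been
constructed only near an equatorial band, and it remains open whether they have
asymptotically flat counterparts with a complete smooth horizon. The stability
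of the new configurations has not been studied either.

\end{document}
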